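# Sharp modulational instability gain of the time-fractional Ivancevic option pricing model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear and nonlinear modulational instability (MI) of the uniform state of the time-fractional Ivancevic model, for every Caputo order $0<\alpha<1$. The uniform state is not a rotating plane wave: it decays like $t^{-\alpha/3}$. For a negative adaptive market potential it is nonlinearly stable, uniformly in the wavelength, contrary to an earlier formal prediction. For a positive potential it is unstable in a band that drifts towards long waves. The largest amplification at time $t$ is $\exp[(c_\alpha+o(1))t^{1/3}]$, with $c_\alpha$ explicit. We also find the total gain of a long wave and prove that its reciprocal is, to leading exponential order, the threshold amplitude for nonlinear instability. The results extend to the time-fractional coupled volatility and option price model.

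## I. Introduction

The Black–Scholes model [1] prices options through a linear diffusion equation. Ivancevic [2] proposed a nonlinear Schrödinger (NLS) equation as an alternative, along with a two-component version that couples price and volatility. Jena et al. [3] added memory through a fractional time derivative:

$$
iD_t^\alpha\psi+\tfrac12\sigma^2\psi_{ss}+\lambda|\psi|^2\psi=0,\qquad 0<\alpha<1. \tag{1}
$$

Here $s$ is the asset price, $\sigma\ne0$ is the volatility and $\lambda\neq0$ is the adaptive market potential. The market is called hot if $\lambda>0$ and cold if $\lambda<0$.

MI is the growth of weak modulations of a uniform state. For $\alpha=1$ it was studied in this model by Chen et al. [4] and by Gaafele [5]. It has also been studied for NLS equations that are fractional in space [6], where rotating plane waves still exist. Stability theorems for Caputo systems [7] treat equilibria and small time-dependent perturbations of a fixed stable matrix, and do not cover the decaying background that arises below. The closest analogue is the work of Segur et al. [8], in which ordinary damping makes MI transient.

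Gaafele et al. [9] derived a formal dispersion relation for Eq. (1) around $\sqrt n\,e^{-ia_0t}$. They concluded that MI occurs in cold markets for some $\alpha$. However, this wave does not solve Eq. (1). For the Caputo derivative this follows from Theorem 1. For the derivative taken from $-\infty$, a nonreal $a_0$ does not balance the cubic term, and a real $a_0$ gives the multiplier $|a_0|^\alpha e^{\mp i\alpha\pi/2}$, which cannot equal $i\lambda n$.

Our purpose is to solve the stability problem for the actual solution starting from $\psi=\sqrt n$. We use the Caputo derivative, the standard choice for initial value problems such as those simulated in [9]. We know of no earlier rigorous MI result for Eq. (1). The proofs adapt the convexity inequality for fractional derivatives [10], the rescaling method of Gidas and Spruck [11], and the passage from linear to nonlinear instability of Guo and Strauss [12].

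Section II finds the uniform state. Section III states the gain formula and proves its upper bound, and Section IV proves the lower bound. Section V treats the nonlinear problem and Section VI the coupled model. Section VII concludes.

## II. The time-fractional Ivancevic model

Measure $\psi$ in units of $\sqrt n$, time in units of $(|\lambda|n)^{-1/\alpha}$, and $s$ in units of $|\sigma|(2|\lambda|n)^{-1/2}$. Then

$$
D_t^\alpha\psi=i(\psi_{ss}+\nu|\psi|^2\psi),\qquad \nu=\operatorname{sgn}\lambda. \tag{2}
$$

An original wavenumber $b$ becomes $k$, where

$$
\kappa:=k^2=\frac{\sigma^2b^2}{2|\lambda|n}.
$$

We identify $\mathbb C$ with $\mathbb R^2$ and put

$$
g(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad m=-g',\qquad \rho=g^{2/3}.
$$

Constants $C,c>0$ never depend on $t$ or $\kappa$. The symbol $\asymp$ means equality up to such constants.

### A. Estimates for the memory

Extend functions by zero to $t<0$ and let $Lf=(g*f)'$, so that $D_t^\alpha f=Lf-f(0)g$. Where $f$ is Hölder of order greater than $\alpha$, Marchaud's formula [13] gives

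$$
Lf(t)=\int_0^\infty[f(t)-f(t-r)]\,m(r)\,dr. \tag{3}
$$

This formula also defines $L$ for functions with an infinite past.

For a constant matrix $M_0$, let $\mathcal K(r)=r^{\alpha-1}E_{\alpha,\alpha}(M_0r^\alpha)$, where $E_{\alpha,\beta}$ is the Mittag-Leffler function. Cutting $W$ at a time $t_1$ and applying variation of constants [14] gives

$$
W(t)=\int_{t_1}^t\mathcal K(t-\tau)\,[LW-M_0W+H](\tau)\,d\tau,\qquad
H(\tau)=\int_{-\infty}^{t_1}m(\tau-\tau')W(\tau')\,d\tau'. \tag{4}
$$

We use two consequences.

*Compactness.* Suppose that $W_n$ and $LW_n$ are bounded uniformly in $n$ on compact subsets of $(-\infty,x_0]$, and that

$$
\lim_{R\to\infty}\limsup_n\int_{-\infty}^{-R}|W_n|\,|x|^{-1-\alpha}dx=0.
$$

Equation (4) with $M_0=0$ gives uniform local $C^\alpha$ bounds. Hence a subsequence converges locally uniformly, and we may pass to the limit in (4). Fractional integration raises Hölder exponents by $\alpha$ as long as they stay below one [13]. So (3) holds pointwise for the solutions and limits to which we apply it.

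*Positivity.* Suppose that $M(t)$ is continuous with nonnegative off-diagonal entries, $W$ has zero past, and $LW=MW+F$ with $F\ge0$. Then $W\ge0$ componentwise. To see this, add a large multiple of $W$ to both sides and iterate (4), using $E_{\alpha,\alpha}\geq0$ on $\mathbb R$.

Now take $M_0=\begin{pmatrix}0&a_1\\a_2&0\end{pmatrix}$. Since $M_0^2=a_1a_2I$,

$$
\mathcal K(r)=r^{\alpha-1}E_{2\alpha,\alpha}(a_1a_2r^{2\alpha})\,I+r^{2\alpha-1}E_{2\alpha,2\alpha}(a_1a_2r^{2\alpha})\,M_0 .
$$

As $y\to+\infty$, the standard asymptotics [14] give $E_{2\alpha,\alpha}(-y)=O(y^{-1})$ and $E_{2\alpha,2\alpha}(-y)=O(y^{-2})$. At $+y$, both functions are bounded by a power of $y$ times $\exp(y^{1/(2\alpha)})$. With

$$
K_\Omega(r)=\frac{r^{\alpha-1}}{1+\Omega^2r^{2\alpha}},
$$

we obtain two bounds.

- **(K1)** If $a_1a_2=-\Omega^2<0$, then $|\mathcal K|\le CK_\Omega$ in the norm $(|a_2|p^2+|a_1|q^2)^{1/2}$ on vectors $(p,q)$. In this norm $M_0$ has norm $\Omega$.
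- **(K2)** If $|a_1|,|a_2|\le6\Omega$ and $\delta>0$, then $|\mathcal K(r)|\le C_\delta e^{\gamma r}K_\Omega(r)$ in the Euclidean norm, where $\gamma=(a_1a_2)_+^{1/(2\alpha)}+\delta\Omega^{1/\alpha}$. This follows by scaling to $\Omega=1$.

**Lemma 1.** *Suppose that $|\mathcal K(r)|\le C_0e^{\gamma r}K_\Omega(r)$ in some norm, with $\gamma\ge0$. Let $0<\ell\le t/2$ and $0\le\beta<1$. If $W$ vanishes for negative times and $|W(\tau)|\le N(t/\tau)^\beta$ for $0<\tau\le t-\ell$, then*

$$
|W(t)|\le\frac{CC_0}{\Omega}\Big[\sup_{t-\ell<\tau\le t}e^{\gamma(t-\tau)}|LW-M_0W|(\tau)+e^{\gamma\ell}\ell^{-\alpha}N\Big],
$$

*where $C$ depends only on $\alpha$ and $\beta$.*

*Proof.* Use (4) with $t_1=t-\ell$. Splitting the integral for $H$ at $t_1/2$ gives $|H(\tau)|\le CNg(\tau-t_1)$. We have $\int_0^\infty K_\Omega=\pi/(2\alpha\Omega)$ and $K_\Omega(r)\le1/(2\Omega r)$. Splitting at $\ell/2$ therefore gives

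$$
\int_0^\ell K_\Omega(r)g(\ell-r)\,dr\le C\ell^{-\alpha}/\Omega. \qquad∎
$$

### B. The uniform state

Let $u(t)$ solve $D_t^\alpha u=i\nu|u|^2u$ with $u(0)=1$, and write $u=i\nu v$.

**Theorem 1.** *The solution is global and $|u|\le1$. As $t\to\infty$,*

$$
\operatorname{Re}v=\rho^{1/2}+O(\rho^{3/2}),\qquad \operatorname{Im}v=O(\rho). \tag{5}
$$

*In particular, $u\sim i\nu\,[\Gamma(1-\alpha)t^\alpha]^{-1/3}$.*

The exponent is the one found for dissipative scalar equations in [15]. Here the nonlinearity is a pure rotation, so a different argument is needed.

*Proof.* Complex conjugation reduces the claim to $\nu=1$. At a running maximum of $|u|$, Eq. (3) gives

$$
g|u|^2\le\operatorname{Re}(\bar uLu)=g\operatorname{Re}u.
$$

Thus $|u|\le1$ and the solution is global. The equation for $v$ is $Lv=i(|v|^2v-g)$.

*A rigidity property.* For $a\ge0$, the function $U_a(z)=|z|^4/4-a\operatorname{Re}z$ is strictly convex, with minimum at $a^{1/3}$. Suppose that $V$ is bounded on $(-\infty,0]$, solves $LV=i\nabla U_a(V)$, and satisfies $U_a(V)\le U_a(V(0))$. Then

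$$
0=\int_0^\infty\big\langle\nabla U_a(V(0)),\,V(0)-V(-r)\big\rangle\,m(r)\,dr.
$$

By strict convexity, the integrand is positive unless $V(-r)=V(0)$. So $V$ is constant, and the equation forces $V\equiv a^{1/3}$.

*Leading order.* Put $f=v/g^{1/3}$. Given $t_n\to\infty$ and $A_n\ge g(t_n)^{1/3}$, define

$$
V_n(r)=A_n^{-1}v(t_n+A_n^{-2/\alpha}r).
$$

Then $LV_n=i(|V_n|^2V_n-g/A_n^3)$, with $g$ evaluated at the unscaled time. Also $t_nA_n^{2/\alpha}\ge ct_n^{1/3}\to\infty$.

If $f$ is unbounded, choose running maxima $t_n$ of $|f|$ with $|f(t_n)|\to\infty$, and take $A_n=|v(t_n)|$. For $r\le0$ in the support of $V_n$,

$$
|V_n(r)|\le\big(1+r/(t_nA_n^{2/\alpha})\big)^{-\alpha/3}.
$$

Compactness gives a limit with $a=0$ and $|V|\le|V(0)|=1$. This contradicts rigidity, so $f$ is bounded.

Next choose $t_n$ realizing $\limsup U_1(f(t))$, and take $A_n=g(t_n)^{1/3}$. The limit satisfies the rigidity hypotheses with $a=1$. Hence $\limsup U_1(f)=\min U_1$, which means that $f\to1$.

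*Corrections.* Recall that $Lt^{-\beta}$ is a real multiple of $t^{-\beta-\alpha}$ for $\beta<1$. Thus $y=-\rho^{-1}L(g^{1/3})$ is a real multiple of $\rho$. For large $t$, the remainder $w=v-g^{1/3}-iy$ satisfies

$$
Lw=\left[\begin{pmatrix}0&-\rho\\3\rho&0\end{pmatrix}+o(\rho)\right]w+O(t^{-5\alpha/3}).
$$

Let $N(t)=\sup_{\tau\le t}\tau^\alpha|w(\tau)|$, which is finite. Freeze the displayed matrix at $t$, and apply (K1) and Lemma 1 with $\ell=\xi t$ and $\beta=\alpha$. This gives

$$
t^\alpha|w(t)|\le C\big(\xi+o(1)+\xi^{-\alpha}\rho^{1/2}\big)N(t)+C.
$$

For small fixed $\xi$ and large $t$, the coefficient of $N(t)$ is below $1/2$. So $N$ is bounded, which proves (5). ∎

## III. Linear Stability Analysis

Substituting $\psi=i\nu(v+V)$ into Eq. (2) gives

$$
D_t^\alpha V=i\big[V_{ss}+\nu(2|v|^2V+v^2\bar V)\big]+\mathcal N(V),\qquad
\mathcal N(V)=i\nu\big(2v|V|^2+\bar vV^2+|V|^2V\big). \tag{6}
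$$

Take $\psi(s,0)=1+\varepsilon z\cos ks$ with $|z|=1$. To first order, $V=\varepsilon W(t)\cos ks$ with $W=p+iq$ and $W(0)=-i\nu z$. Writing $v=v_1+iv_2$, we find

$$
LW=M_\kappa W+gW(0),\qquad M_\kappa=\begin{pmatrix}-d&a_1\\a_2&d\end{pmatrix}, \tag{7}
$$

$$
a_1=\kappa-\nu(v_1^2+3v_2^2),\qquad a_2=\nu(3v_1^2+v_2^2)-\kappa,\qquad d=2\nu v_1v_2 .
$$

By Theorem 1, for large $t$ and uniformly in $\kappa$,

$$
M_\kappa=M_\kappa^0+\begin{pmatrix}O(\rho^{3/2})&O(\rho^2)\\O(\rho^2)&O(\rho^{3/2})\end{pmatrix},\qquad
M^0_\kappa=\begin{pmatrix}0&\kappa-\nu\rho\\3\nu\rho-\kappa&0\end{pmatrix}. \tag{8}
$$

The gain up to time $t$, measured against the decay of the background, is

$$
G(t,\kappa)=\sup_{0\le\tau\le t}(1+\tau)^{\alpha/3}|W(\tau)|.
$$

The matrix $M^0_\kappa$ has a positive eigenvalue exactly when $\nu=1$ and $\rho<\kappa<3\rho$. For $\kappa>0$, this is the time window $T<t<T'$ defined by $\rho(T)=\kappa$ and $\rho(T')=\kappa/3$. Both $T$ and $T'$ are constant multiples of $\kappa^{-3/(2\alpha)}$. Put

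$$
\gamma_\kappa=\big[(\kappa-\rho)(3\rho-\kappa)\big]_+^{1/(2\alpha)},\qquad
\Phi_\kappa(t)=\int_0^t\gamma_\kappa(\tau)\,d\tau,\qquad \Lambda_\kappa=\Phi_\kappa(\infty).
$$

**Theorem 2.** *Let $0<\alpha<1$.*

*(a) If $\lambda<0$, then $G(t,\kappa)\le C$ for all $t,\kappa\ge0$ and all $|z|=1$.*

*(b) If $\lambda>0$, $z\notin\mathbb R$ and $\delta>0$, then there is a constant $C=C(\alpha,z,\delta)$ such that, for all $t\ge0$ and $\kappa>0$,*

$$
\big|\log G(t,\kappa)-\Phi_\kappa(t)\big|\le\delta\min(t,T)^{1/3}+C. \tag{9}
$$

*The upper bound on $G$ also holds for real $z$.*

To evaluate the gain, define

$$
I(y)=\frac3{2\alpha}\int_1^{\max(y,1)}\big[x(x-1)(3-x)\big]_+^{1/(2\alpha)}\,\frac{dx}x .
$$

The substitution $x=\kappa/\rho(\tau)$ gives

$$
\Phi_\kappa(t)=\Gamma(1-\alpha)^{-1/\alpha}\,\kappa^{-1/(2\alpha)}\,I\big(\kappa/\rho(t)\big).
$$

For a hot market, (9) therefore yields

$$
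\log G(\infty,\kappa)\sim\Lambda_\kappa=\frac{I(3)}{\Gamma(1-\alpha)^{1/\alpha}}\left(\frac{2\lambda n}{\sigma^2b^2}\right)^{1/(2\alpha)}\qquad(b\to0), \tag{10}
$$

$$
\sup_{\kappa>0}\log G(t,\kappa)\sim c_\alpha t^{1/3}\quad(t\to\infty),\qquad
c_\alpha=\Gamma(1-\alpha)^{-2/(3\alpha)}\max_{1\le y\le3}\frac{I(y)}{y^{1/(2\alpha)}}. \tag{11}
$$

Each wavenumber thus has a finite total gain, but the gain is unbounded over wavenumbers.

For example, at $\alpha=1/2$ we have $I(y)=(y-1)^2(4-y)$ on $[1,3]$. The maximum in (11) is attained at $y=1+\sqrt3$, and

$$
\Lambda_\kappa=\frac{8\lambda n}{\pi\sigma^2b^2},\qquad c_{1/2}=(6\sqrt3-9)\,\pi^{-2/3}.
$$

We prove the upper bounds with a forcing term, which Section V requires. For $\nu=-1$, set $\Psi_\kappa=0$. For $\nu=1$, set

$$
\Psi_\kappa(t)=\Phi_\kappa(t)+\delta\min(t,S)^{1/3},
$$

where $S>0$ is any number such that either $\kappa=0$ or $\kappa\ge6\rho(S)$.

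**Lemma 2.** *Let $\omega=\chi e^{\Psi_\kappa}$, with $\chi$ positive and nondecreasing. If $LW=M_\kappa W+F$ and $|F|\le g\omega$, then*

$$
|W(t)|\le C(1+t)^{-\alpha/3}\omega(t),
$$

*where $C$ depends only on $\alpha$ and $\delta$.*

*Proof.* The matrix $M_\kappa$ differs from multiplication by $-i\kappa$ by a matrix of norm at most $3$. By (K1), the kernel of $-i\kappa$ is bounded by $Cr^{\alpha-1}$, uniformly in $\kappa$. The fractional Gronwall inequality then gives $|W|\le C\omega$ on any fixed interval $[0,t_0]$.

For $t\ge t_0$, let

$$
N(t)=\sup_{\tau\le t}\tau^{\alpha/3}|W(\tau)|/\omega(\tau),\qquad M_0=M^0_\kappa(t),\qquad\ell=\xi t.
$$

By (8), on $[t-\ell,t]$ we have $|M_\kappa-M_0|\le C(\xi+\rho^{1/2})\rho$, with $\rho=\rho(t)$. There are two cases.

First suppose that $\nu=-1$, or $\kappa=0$, or $\kappa\ge6\rho$. The off-diagonal entries of $M_0$ then have opposite signs and size $\asymp\kappa+\rho$. So (K1) gives $|\mathcal K|\le CK_\rho$, and we set $\gamma=0$.

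Otherwise $t<S$. Set $\gamma=\gamma_\kappa(t)+\frac\delta6t^{-2/3}$. Since $\rho^{1/\alpha}$ is a constant multiple of $t^{-2/3}$, (K2) gives $|\mathcal K(r)|\le C_\delta e^{\gamma r}K_\rho(r)$. The ratio $\gamma_\kappa/\rho^{1/\alpha}$ is a continuous, compactly supported function of $\kappa/\rho$. Hence $\Psi_\kappa'\ge\gamma$ on $[t-\ell,t]$ when $\xi$ is small, independently of $\kappa$ and $t$.

In both cases,

$$
\omega(\tau)\le\omega(t)e^{-\gamma\min(t-\tau,\ell)}\qquad(\tau\le t).
$$

Lemma 1 with $\beta=\alpha/3$ now gives

$$
t^{\alpha/3}|W(t)|/\omega(t)\le C_\delta\big(\xi+\xi^{-\alpha}\rho^{1/2}\big)N(t)+C_\delta .
$$

Choose $\xi$, and then $t_0$, so that the coefficient of $N(t)$ is at most $1/2$. Then $N$ is bounded. ∎

Take $F=gW(0)$ and $\chi=1$. For $\nu=-1$ this proves Theorem 2(a). For $\nu=1$, choosing $\rho(S)=\kappa/6$ proves the upper bound in (9), since $S\asymp T$ and $\delta$ is arbitrary.

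## IV. Modulational Instability

A positive frozen eigenvalue does not by itself prove growth: we must show that the initial modulation excites the growing mode. Let $\nu=1$ and $\kappa\to0$. Since $z\notin\mathbb R$, we may use linearity to normalize $p(0)=1$.

Define the width $h$ of the transition at $T$ by

$$
h^{1+2\alpha}=\frac{3T}{4\alpha\kappa^2},\qquad \eta=(h/T)^{1/2}.
$$

Then

$$
\eta^{2+4\alpha}\asymp\kappa,\qquad \kappa h^\alpha\asymp\eta^{-1}. \tag{12}
$$

### A. Before the window

For $t<T$, put $B_1=\rho-\kappa$, $B_2=3\rho-\kappa$ and $\zeta=1-t/T$. Then $B_1\asymp\rho\zeta$, $B_2\asymp\rho$, and $\Omega:=(B_1B_2)^{1/2}\asymp\rho\zeta^{1/2}$. Introduce the norm

$$
|W|_t=g(t)^{-1}\big(B_1B_2\,p^2+B_1^2\,q^2\big)^{1/2}.
$$

It is a multiple of the norm in (K1) for $M_0=M_\kappa^0(t)$. Both $B_1/\rho$ and $B_2/\rho$ decrease with time, so $|W|_t\le(t/\tau)^{\alpha/3}|W|_\tau$ for $\tau\le t$.

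Let $N(t)=\sup_{\tau\le t}|W(\tau)|_\tau$, $\ell=\xi\zeta t$ and $\varpi=\rho/\zeta^{1+2\alpha}$. Suppose that $t\ge t_0$ and $\varpi\le1$. On $[t-\ell,t]$, Eq. (8) bounds the operator norm of $M_\kappa-M_0$ in $|\cdot|_t$ by

$$
C\big[(\xi\zeta\rho+\rho^2)\zeta^{-1/2}+\rho^{3/2}\big]\le C\Omega\,(\xi+\varpi^{1/2}).
$$

On the same interval $|gW(0)|_t\le C\Omega$. Also $\ell^{-\alpha}/\Omega\asymp\xi^{-\alpha}\varpi^{1/2}$. Lemma 1 gives

$$
|W(t)|_t\le C(\xi+\xi^{-\alpha}\varpi^{1/2})N(t)+C.
$$

On $[t_0,T-Xh]$ we have $\varpi\le C(\rho(t_0)+X^{-1-2\alpha})$. Fix a small $\xi$, and then large $t_0$ and $X$. As before, $N$ is bounded, so

$$
|p|\le Cg^{1/3}\zeta^{-1/2},\qquad |q|\le Cg^{1/3}\zeta^{-1}\qquad(0<t\le T-Xh). \tag{13}
$$

### B. Entering the window

Set $t=T+hx$ and

$$
p=g(T)h^\alpha P,\qquad q=2\kappa\, g(T)h^{2\alpha}Q.
$$

With $L$ now acting in $x$, Eq. (7) becomes

$$
LP=A_1Q-\tilde dP+\tilde g,\qquad LQ=A_2P+\tilde dQ+O(\eta)\tilde g, \tag{14}
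$$

where

$$
A_1=2\kappa h^{2\alpha}a_1,\qquad A_2=\frac{a_2}{2\kappa},\qquad \tilde d=h^\alpha d,\qquad \tilde g=\frac{g(t)}{g(T)}.
$$

By (8) and (12), $\tilde d=O(\eta^{2\alpha})$ for $t\ge T/2$, and the error in $A_1$ from replacing $a_1$ by $\kappa-\rho$ is $O(\eta^{4\alpha})$. Hence $A_1\to x$, $A_2\to1$ and $\tilde g\to1$, locally uniformly in $x$.

For $x\le-X$, the bounds (13) read

$$
|P|\le C(T/t)^{\alpha/3}|x|^{-1/2},\qquad |Q|\le C(T/t)^{\alpha/3}|x|^{-1}.
$$

Splitting at $t=T/2$, we obtain for $R\ge X$

$$
\int_{-\infty}^{-R}(|P|+|Q|)\,|x|^{-1-\alpha}dx\le CR^{-\alpha-1/2}+C\eta^{1+2\alpha}. \tag{15}
$$

Equation (4) with $t_1$ at $x=-X$, together with Gronwall's inequality, bounds $P$ and $Q$ on $[-X,2]$. By compactness, every sequence $\kappa\to0$ has a subsequence converging on $(-\infty,2]$ to a solution of

$$
LP=xQ+1,\qquad LQ=P, \tag{16}
$$

with $P=O(|x|^{-1/2})$ and $Q=O(|x|^{-1})$ at $-\infty$.

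One such solution is

$$
Q_*(x)=\int_0^\infty e^{xy-y^{1+2\alpha}/(1+2\alpha)}\,dy,\qquad
P_*(x)=\int_0^\infty y^\alpha e^{xy-y^{1+2\alpha}/(1+2\alpha)}\,dy.
$$

This follows from $Le^{xy}=y^\alpha e^{xy}$ and one integration by parts. The function $Q_*$ is a fractional analogue of Scorer's function Hi [16]. Both $P_*$ and $Q_*$ are strictly positive.

This solution is unique. Let $(P,Q)$ be the difference of two solutions, and put $\mathcal E=P^2-xQ^2$ for $x\le0$. Then $\mathcal E\to0$ at $-\infty$. Suppose that $\mathcal E$ has a positive maximum at $x_0\le0$. The homogeneous equations give $P\,LP-x_0Q\,LQ=0$ at $x_0$. On the other hand, (3) and the Cauchy–Schwarz inequality bound this expression below by

$$
\int_0^\infty\Big[\mathcal E(x_0)-\sqrt{\mathcal E(x_0)\,\mathcal E(x_0-r)}\Big]m(r)\,dr>0.
$$

So the difference vanishes for $x\le0$. By (4) and Gronwall's inequality it also vanishes on $[0,2]$.

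Returning to the solution of (14), we conclude that $(P,Q)\to(P_*,Q_*)$ locally uniformly.

### C. Positivity in the window

Fix a small $\xi>0$ and consider $T+h<t\le(1-\xi)T'$. For small $\kappa$, Eqs. (8) and (12) give $A_1\ge0$, $A_2\ge c_\xi>0$ and $\tilde g\ge c$ on this interval.

Cut $(P,Q)$ at $x=1$. The part on $x>1$ solves (14) with the memory $H$ added to the forcing. Call the total forcing $(f_1,f_2)$.

The history is positive on each fixed interval $[-R,1]$ once $\kappa$ is small. By (15), its negative part therefore contributes $o(1)$ to $H$, uniformly in $x>1$. The history on $[0,1]$ contributes at least $c[g(x-1)-g(x)]$ to $f_1$. Hence, for some $c_0>0$,

$$
f_1\ge2c_0[1+g(x-1)],\qquad f_2\ge-o(1).
$$

The pair $(P-c_0,Q)\mathbf 1_{x>1}$ solves the same linear system with forcing components

$$
f_1-c_0g(x-1)-c_0\tilde d\ge c_0,\qquad f_2+c_0A_2\ge0.
$$

By the positivity property, this pair is nonnegative.

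In the original variables, put $\tilde p=p-c_0g(T)h^\alpha$. Then $(\tilde p,q)\mathbf 1_{t>T+h}$ is nonnegative and solves the system with matrix $M_\kappa$ and forcing at least $(c_0g(T),0)$.

### D. Accumulated growth

Let $(1+2\xi)T\le t\le(1-\xi)T'$. Divide $[(1+\xi)T,t]$ into $J$ equal intervals $[t_j,t_{j+1}]$. On each interval, bound $M_\kappa$ below entrywise by the constant matrix with off-diagonal entries $\inf a_1$ and $\inf a_2$, and with both diagonal entries equal to $-\sup|d|$. Its larger eigenvalue is

$$
\mu_j=(\inf a_1\,\inf a_2)^{1/2}-\sup|d|\asymp\kappa.
$$

Its kernel is nonnegative, and the $(1,1)$ entry is at least $\frac12r^{\alpha-1}E_{\alpha,\alpha}(\mu_jr^\alpha)$.

Let $\varphi_j$ be a lower bound on this interval for the first component of the forcing, including the memory of times before $t_j$. Equation (4) gives

$$
\tilde p(\tau)\ge\frac{\varphi_j}{2\mu_j}\Big[E_{\alpha,1}\big(\mu_j(\tau-t_j)^\alpha\big)-1\Big],\qquad t_j\le\tau\le t_{j+1}.
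$$

We may take

$$
\varphi_0=c_0g(T),\qquad \varphi_{j+1}=m(T')\min_{[t_{j+1}-1,\,t_{j+1}]}\tilde p .
$$

Since $E_{\alpha,1}(y)\sim\alpha^{-1}e^{y^{1/\alpha}}$ as $y\to\infty$, induction gives, for fixed $J$ and small $\kappa$,

$$
\log p(t)\ge\sum_{j=0}^{J-1}\mu_j^{1/\alpha}(t_{j+1}-t_j)-C_{J,\xi}\log T.
$$

Let $\kappa\to0$ and then $J\to\infty$. The Riemann sum differs from $\Phi_\kappa(t)-\Phi_\kappa((1+\xi)T)$ by $o(T^{1/3})$, uniformly in $t$.

The omitted ends of the window contribute at most $C\xi T^{1/3}$ to $\Phi_\kappa$. Since $G$ is nondecreasing and $G\ge1$, letting $\xi\to0$ proves the lower bound in (9) for small $\kappa$. For $\kappa$ bounded away from zero, $\Phi_\kappa$ is bounded and the lower bound is trivial. This completes the proof of Theorem 2. ∎

## V. Nonlinear evolution

For periodic $f$, let $\|f\|_{\mathcal A}$ be the sum of the moduli of its Fourier coefficients. For localized $f$, let it be the $L^1$ norm of its Fourier transform, normalized so that the norm is submultiplicative. In both cases it dominates $\sup|f|$.

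Solutions are continuous in $\mathcal A$ and satisfy the equation mode by mode. They are unique by (K1) and Gronwall's inequality. Write $w_0=\psi(\cdot,0)-1$.

**Theorem 3.** *Let $0<\alpha<1$.*

*(a) Let $\lambda<0$. There are $\varepsilon_0,C>0$, depending only on $\alpha$, with the following property. Every localized or periodic $w_0$, of any period, with $\|w_0\|_{\mathcal A}\le\varepsilon_0$ gives a global solution satisfying*

$$
\|\psi(t)-u(t)\|_{\mathcal A}\le C(1+t)^{-\alpha/3}\|w_0\|_{\mathcal A}.
$$

*(b) Let $\lambda>0$, $0<\theta<1$, and $z\notin\mathbb R$ with $|z|=1$. There is $c_*>0$ such that the following statements hold for every sufficiently small $\kappa=k^2>0$.*

*(i) Every $2\pi/k$-periodic $w_0$ with $\|w_0\|_{\mathcal A}\le e^{-(1+\theta)\Lambda_\kappa}$ gives a global solution satisfying*

$$
\|\psi(t)-u(t)\|_{\mathcal A}\le e^{-\theta\Lambda_\kappa/2}(1+t)^{-\alpha/3}.
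$$

*(ii) There are $0<\varepsilon\le e^{-(1-\theta)\Lambda_\kappa}$ and $t_*\in(T,T']$ such that the solution with $w_0=\varepsilon z\cos ks$ exists on $[0,t_*]$. At time $t_*$, its $\cos ks$ coefficient has modulus at least $c_*|u(t_*)|$.*

The critical perturbation size in a hot market is therefore $\exp[-(1+o(1))\Lambda_\kappa]$.

*Proof.* We apply Lemma 2 to the real and imaginary parts of each Fourier coefficient of $(\operatorname{Re}V,\operatorname{Im}V)$.

*The harmonics.* In case (b), choose $S$ with $\rho(S)=\kappa/6$. This is admissible for all harmonics $j^2\kappa$. Write $\Phi=\Phi_\kappa$, $\Psi=\Psi_\kappa$, $\Lambda=\Lambda_\kappa$ and $\vartheta=2^{-1/\alpha}<1/2$.

For $|j|\ge2$, the window of $j^2\kappa$ closes before $T$, and its total logarithmic gain is $\Lambda_{j^2\kappa}=|j|^{-1/\alpha}\Lambda\le\vartheta\Lambda$. Also $\Phi_0=0$. Thus, for every $j$, the nondecreasing function

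$$
\chi_j(t)=\sup_{\tau\le t}e^{\Phi(\tau)-\Phi_{j^2\kappa}(\tau)}
$$

satisfies

$$
e^{\Phi}\le\chi_je^{\Phi_{j^2\kappa}}\le e^{\max(\Phi,\vartheta\Lambda)}.
$$

By Lemma 2, a forcing bounded by $ge^\Psi$ in any harmonic produces a response bounded by $C(1+t)^{-\alpha/3}e^{\Psi^+}$, where

$$
\Psi^+=\max(\Phi,\vartheta\Lambda)+\delta\min(t,S)^{1/3}.
$$

Suppose that $t_*\le\infty$ satisfies

$$
\Phi(t_*)\ge2\vartheta\Lambda, \tag{17}
$$

and put $\Psi_*=\Psi(t_*)$. Then $2\Psi^+\le\Psi+\Psi_*$ on $[0,t_*]$. In case (a), the same statements hold with $\Psi=\Psi^+=0$ and $t_*=\infty$.

*The fixed point.* Put $A=e^{(\Psi-\Psi_*)/2}\le1$ and

$$
\|V\|=\sum_j\ \sup_{t\le t_*}\frac{(1+t)^{\alpha/3}|\hat V_j(t)|}{A(t)}.
$$

For localized data, replace the sum by an integral. Let $\mathcal G$ be the solution operator of the forced linear problem with zero initial value.

Since $e^{\Psi^+-\Psi_*}\le A$, a forcing bounded by $gA^2$ has a response bounded by $C(1+t)^{-\alpha/3}A$. Moreover $|v|\le C(1+t)^{-\alpha/3}$ and $(1+t)^{-\alpha}\le Cg$. Taking convolutions in (6), we obtain on the unit ball

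$$
\|\mathcal G\mathcal N(V)-\mathcal G\mathcal N(V')\|\le C(\|V\|+\|V'\|)\,\|V-V'\|.
$$

The linear solution satisfies $\|V_{\rm lin}\|\le Ce^{\Psi_*}\|w_0\|_{\mathcal A}$.

If $\|V_{\rm lin}\|$ is below a constant independent of $\kappa$, the contraction principle solves $V=V_{\rm lin}+\mathcal G\mathcal N(V)$, with

$$
\|V-V_{\rm lin}\|\le C\|V_{\rm lin}\|^2. \tag{18}
$$

This proves (a).

For (b), note that $\Delta:=\delta S^{1/3}$ equals $\delta\Lambda$ times a constant depending only on $\alpha$. Fix $\delta$ so that

$$
5\Delta\le\min(\theta,1-2\vartheta)\,\Lambda.
$$

With $t_*=\infty$ we have $\Psi_*=\Lambda+\Delta$, and (i) follows.

*Instability.* Let $\mathcal R(t)=(1+t)^{\alpha/3}|W(t)|$, and choose $t_*$ maximizing $\mathcal Re^{-\Psi/2}$ on $[0,T']$. Lemma 2 gives $\log\mathcal R\le\Psi+C$. Theorem 2 gives $\max_{[0,T']}\log\mathcal R\ge\Lambda-\Delta$ for small $\kappa$. Since $\Psi\le\Lambda+\Delta$,

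$$
\log\mathcal R(t_*)-\tfrac12\Psi_*\ge\tfrac12(\Lambda-3\Delta).
$$

Combining this with $\log\mathcal R(t_*)\le\Psi_*+C$ yields

$$
\Phi(t_*)\ge\Lambda-4\Delta-C,\qquad \log\mathcal R(t_*)\ge\Lambda-3\Delta-C.
$$

Thus (17) holds for small $\kappa$, and in particular $t_*>T$.

Take $\varepsilon=\varepsilon_1/\mathcal R(t_*)$, where $\varepsilon_1$ is a small constant. Then $\varepsilon\le e^{-(1-\theta)\Lambda}$, and the choice of $t_*$ gives $\|V_{\rm lin}\|=\varepsilon_1$. By (18), the $\cos ks$ coefficient at $t_*$ has modulus at least

$$
(\varepsilon_1-C\varepsilon_1^2)(1+t_*)^{-\alpha/3}.
$$

Theorem 1 now gives (ii). ∎

## VI. The coupled volatility and option price model

Let $\boldsymbol\psi\in\mathbb C^2$ consist of the volatility wave and the price wave. For a constant potential $\beta\neq0$, the fractional version of the coupled model in [2,9] is

$$
iD_t^\alpha\boldsymbol\psi+\tfrac12\boldsymbol\psi_{ss}+\beta|\boldsymbol\psi|^2\boldsymbol\psi=0. \tag{19}
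$$

A constant unitary rotation takes the uniform initial state $(\sqrt{n_\sigma},\sqrt n)$ to $(\sqrt{n_\sigma+n},0)$.

**Corollary.** *Theorem 3 holds for Eq. (19), with $\lambda=\beta$, $\sigma=1$, and $n$ replaced by $n_\sigma+n$. The stability statements cover perturbations of both components. The instability occurs for perturbations parallel to the background.*

*Proof.* After rotation and scaling, the background is $(u,0)$. The first component linearizes to Eq. (7). The second has the matrix of multiplication by $i(\nu|v|^2-\kappa)$.

Up to $O(\rho^2)$, this matrix has off-diagonal entries $\kappa-\nu\rho$ and $\nu\rho-\kappa$, whose product is never positive. In the first case of the proof of Lemma 2, both entries have size $\asymp\kappa+\rho$, so (K1) applies. In the second case, (K2) applies. Hence Lemma 2 holds for this component with the same weights.

The nonlinear terms obey the same convolution bounds, so the fixed point argument is unchanged. Finally, solutions with zero second component solve Eq. (2), which gives the instability. ∎

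The sign criterion agrees with the classical case $\alpha=1$. There, the dispersion relation of [9] simplifies to $a^2=b^4/4$ or $a^2=b^4/4-\beta(n_\sigma+n)b^2$, so the frequency $a$ is real whenever $\beta<0$.

## VII. Conclusion

For every Caputo order $0<\alpha<1$, the uniform state of the Ivancevic model is modulationally unstable exactly when the market is hot. In a cold market, small perturbations decay at least as fast as the background, whatever their wavelength.

In a hot market, memory replaces the fixed instability band by the moving band $\rho(t)<\kappa<3\rho(t)$. The largest logarithmic gain grows like $t^{1/3}$, with an exponent independent of $\alpha$. The total gain (10) determines the smallest long-wave perturbation that can produce a modulation comparable to the background.

The lower bounds cover every initial phase except a purely real $z$, for which we prove only the upper bound. The constants are not claimed to be uniform as $\alpha\to1$, and Hebbian learning of the potential is not included.
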